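\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Geography of renormalized characteristic numbers]
{The geography of renormalized characteristic numbers of strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\e{\epsilon}
\newcommand\pa{\partial}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\newcommand\calE{\mathcal{E}}
\newcommand\calO{\mathcal{O}}
\newcommand\calR{\mathcal{R}}
\newcommand\calS{\mathcal{S}}
\newcommand\bI{\mathbf{I}}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\tr}{tr}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

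\begin{document}

\begin{abstract}
The Cheng--Yau metric of a strictly pseudoconvex domain in $\C^{n+1}$ has a renormalized characteristic number for each invariant polynomial of degree at most $n+1$. We determine the range of the numbers of positive degree. For $n=1$ there is one such number, and it has a sign by the Burns--Epstein inequality. We prove that for every $n\ge2$ all of them can be prescribed arbitrarily and simultaneously. Hence they satisfy no inequality of any kind, and their vanishing does not force the boundary to be spherical. In even complex dimensions we show that inequalities reappear once integrals of local CR invariants are admitted.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\C^{m}$, $m=n+1$, be a bounded strictly pseudoconvex domain with smooth boundary $M$. It carries a complete K\"ahler--Einstein metric \cite{ChY}, whose K\"ahler form is approximated at $M$ by $\omega=-i\pa\ol\pa\log\rho$ for a Fefferman defining function $\rho$ \cite{F}. Subtracting the curvature of complex hyperbolic space from the curvature of $\omega$ gives the renormalized curvature $W$, which extends to the boundary. For an invariant polynomial $\Phi$ of degree $k\le m$, set
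\begin{equation}\label{def-I}
I_\Phi(\Omega):=\fp\int_{\rho>\e}\omega^{m-k}\wedge\Phi(W).
\end{equation}
These numbers are biholomorphic invariants. For $k=m$ they are the characteristic numbers of Burns--Epstein \cite{BE}. For $k\le n$ they are the global CR invariants of Marugame \cite{Mar}, which Takeuchi \cite{T2} expressed as integrals of generalized $Q'$-curvatures. Up to constants, the case $k=0$ is the total $Q'$-curvature and the case $k=n$ gives the total $\mathcal I'$-curvatures \cite{CG, CT, Mar}. Related secondary classes are studied in \cite{Mat}.

We consider the numbers of positive degree, which vanish for the ball. Let $T_j(A)=\tr(iA)^j$. Multiples of $T_1$ give zero, so it suffices to take $\Phi=T_\mu:=T_{\mu_1}\cdots T_{\mu_q}$, where $\mu$ is a partition with all parts at least $2$ and $2\le|\mu|\le m$. There are $p(m)-1$ such partitions, where $p$ is the partition function. We put
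\[
\bI(\Omega):=\bigl(I_{T_\mu}(\Omega)\bigr)_\mu\in\R^{p(m)-1}.
\]

As for the Chern numbers of compact K\"ahler--Einstein manifolds, one wants to know which values occur and whether the extreme values single out the model geometry. For $n=1$, Burns--Epstein \cite{BE} proved the Miyaoka--Yau type inequality $I_{c_2}(\Omega)\ge0$, with equality only if $M$ is spherical. Several facts point to an analogue for $n\ge2$. For the Einstein metric, the integrand of $I_{T_2}$ is a constant multiple of $|W|^2$ times the volume form. The total $Q'$-curvature has semidefinite second variation at the ball \cite{HMM}. For $n=2$, the formula of Case--Gover \cite{CG} gives $I_{T_2}$ a sign whenever there is a pseudo-Einstein contact form of nonnegative scalar curvature. On the other hand, explicit values are available only for special boundaries, such as Sasakian $\eta$-Einstein manifolds \cite{Mar, T1} and a one-parameter family of Reinhardt domains \cite{CT}.

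Our main theorem determines the range in all higher dimensions.

\begin{thm}\label{main}
Let $n\ge2$. Every vector in $\R^{p(n+1)-1}$ is equal to $\bI(\Omega)$ for some bounded, connected, strictly pseudoconvex domain $\Omega\subset\C^{n+1}$ with smooth boundary.
\end{thm}

Thus the Burns--Epstein inequality in $\C^2$ is the only constraint on these numbers, linear or not, in any dimension. The proof also shows that they cannot detect the model geometry.

\begin{cor}\label{fake}
For every $n\ge2$ there is a bounded strictly pseudoconvex domain in $\C^{n+1}$ with non-spherical boundary for which $I_\Phi=0$ for all $\Phi$ of positive degree.
\end{cor}

A connected sum construction inside $\C^m$ reduces Theorem \ref{main} to showing that every non-zero linear combination $I$ of the $I_{T_\mu}$ takes both signs and has a non-zero first variation somewhere. We use two mechanisms.

If $T_2$ occurs in $I$, we attach many small spherical handles to a slightly curved boundary. A handle of size $\e$ changes $I$ by an amount of order $\e^4$, with a sign that we can choose by twisting the handle. The boundary has homogeneous dimension $2m$, so for $m\ge3$ there is room for many more than $\e^{-4}$ handles. This is the step which fails in $\C^2$. The effect of a single neck is analogous to the interaction terms found by Bauer--Kuwert \cite{BK} for the Willmore energy and by Gursky--Viaclovsky \cite{GV} for quadratic curvature functionals.

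If the lowest degree in $I$ is $k\ge3$, we use a product of dimension $k-1$ of affine quadrics with the Ricci-flat metrics of Stenzel \cite{St}. We build domains whose boundaries contain a very large piece modelled on this product. On these domains $I$ is small compared with its first variation, so a perturbation produces either sign.

The construction does not control the topology of $\Omega$. We do not determine the range for convex or contractible domains, nor the range of the total $Q'$-curvature, which is not among the components of $\bI$. Theorem \ref{main} does not extend to all global CR invariants: in Proposition \ref{hodge} we prove inequalities between Burns--Epstein numbers and integrals of local CR invariants when $m$ is even.
\bigskip

This paper is organized as follows. In \S\ref{numbers} we compute the first variation of $I_\Phi$. In \S\ref{sums} we construct connected sums and reduce the theorem to a statement on signs. That statement is proved in \S\ref{degree-two} when $T_2$ occurs, and in \S\ref{higher} otherwise. The inequalities involving local invariants are given in \S\ref{local}.
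\bigskip

{\it Notations}: We assume $n\ge2$ and put $d^c=(i/2)(\ol\pa-\pa)$. The symbols $\fp$ and $\lp$ denote the constant term and the coefficient of $\log\e$ in an expansion as $\e\to0$, and $\lp\int$ stands for $\lp\int_{\rho>\e}$. On $\C^m=\C^n_z\times\C_w$ we give $z$ weight $1$ and $w$ weight $2$. We write $\calS=\{\Im w>|z|^2\}$ for the Siegel domain and $\HH=\pa\calS$ for the Heisenberg group, with gauge $\|x\|=|w|^{1/2}$. We fix a cut-off function $\chi_1$ on $\HH$, equal to $1$ for $\|x\|\le1$ and supported in $\|x\|<2$, and denote its dilate to scale $L$ by $\chi_L$.

\section{Renormalized characteristic numbers}\label{numbers}
\subsection{Definitions and locality}
We recall some facts from \cite{F, BE, Mar}. The Monge--Amp\`ere operator is
\[
J[\rho]=(-1)^m\det\begin{pmatrix}\rho&\rho_{\ol b}\\ \rho_a&\rho_{a\ol b}\end{pmatrix}.
\]
A {\it Fefferman defining function} is positive inside and satisfies $J[\rho]=1+\calO\rho^{m+1}$; the boundary value of $\calO$ is the obstruction function. It is unique modulo $O(\rho^{m+2})$, and is obtained from any defining function $\rho_0$ by the iteration
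\begin{equation}\label{iteration}
\rho_1=\rho_0J[\rho_0]^{-1/(m+1)},\qquad \rho_j=\rho_{j-1}\bigl(1+c_j(1-J[\rho_{j-1}])\bigr)\quad(2\le j\le m+1)
\end{equation}
with universal constants $c_j$. After modifying $\rho$ away from $M$ by a regularized maximum, we may assume that $F:=-\log\rho$ is strictly plurisubharmonic on all of $\Omega$. Let $g$ be the metric with K\"ahler form $\omega=dd^cF$ and curvature form $\Psi_a{}^b$. Then
\[
W_a{}^b=\Psi_a{}^b+(g_{c\ol d}\delta_a{}^b+g_{a\ol d}\delta_c{}^b)\,dz^c\wedge d\ol z^d .
\]
This tensor has the K\"ahler symmetries, and its Ricci contraction is $-\pa\ol\pa\log J[\rho]$.

The ambient metric $\wt g$ on $\C^*\times\ol\Omega$ has potential $-|z^0|^2\rho$. In the frame $(Z=z^0\pa_0,\pa_a)$, the $(a,b)$-block of its connection matrix is $\theta_a{}^b+\delta_a{}^b\,dz^0/z^0$. The forms $\theta_a{}^b$ define the {\it renormalized connection} on $T^{1,0}\ol\Omega$; let $\Theta$ be its curvature. The ambient curvature $\wt\Omega$ annihilates $Z$ and induces $W$ on the quotient by $Z$, and
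\[
\Phi(\Theta)=\Phi(W)=\Phi(\wt\Omega);
\]
see \cite[\S4.1, \S4.2]{Mar}. The numbers \eqref{def-I} are independent of the choices and are invariant under biholomorphisms defined near $\ol\Omega$.

For $k\le n$, Stokes' theorem gives
\begin{equation}\label{boundary}
I_\Phi(\Omega)=\fp\ \e^{k-m}\int_{\rho=\e}\vartheta\wedge(d\vartheta)^{n-k}\wedge\Phi(\Theta),\qquad\vartheta=-d^c\rho,
\end{equation}
and this is the integral over $M$ of a local pseudo-hermitian invariant of $\vartheta|_{TM}$ \cite[Theorem 1.1]{Mar}. For $k=m$, it is the integral over $M$ of the Chern--Simons form of $\theta_a{}^b$ relative to the flat connection of $\C^m$.

From now on $I$ denotes a real linear combination of the components of $\bI$. By the above,
\begin{equation}\label{lagrangian}
I(\Omega)=\int_M\mathcal L_I ,
\end{equation}
where the density $\mathcal L_I$ is a smooth function of a finite jet of $M$ and is invariant under complex affine maps. It vanishes on $\HH$, where $\theta_a{}^b=0$.

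\subsection{The first variation}
For an endomorphism $K$ and $j\ge2$, we set $T_j'(K)=j\tr\bigl(K(iW)^{j-1}\bigr)$. We define $\Phi'(K)$ for polynomials $\Phi$ in $T_2,\dots,T_m$ by the Leibniz rule.

\begin{prop}\label{variation}
Let $\Omega_s$ be a smooth family of domains with Fefferman defining functions $\rho_s$. Set $f=-\pa_s\log\rho_s$ and $K_a{}^b=g^{b\ol c}f_{a\ol c}-f\delta_a{}^b$. If $\Phi$ has degree $k$, then
\begin{equation}\label{var}
\frac{d}{ds}I_\Phi(\Omega_s)=\lp\int\Bigl((m-k+1)f\,\omega^{m-k}\wedge\Phi(W)-\omega^{m-k+1}\wedge\Phi'(K)\Bigr).
\end{equation}
\end{prop}
\begin{proof}
Over $\Omega$, the curvature $\wt\Omega$ is $0\oplus W$ in the splitting $\C Z\oplus Z^\perp$. The metric induced on the quotient by $Z$ is $|z^0|^2\rho g$, and its logarithmic derivative in $s$ is $K$. Hence the Bott--Chern formula for $\wt g$ gives $\pa_s\Phi(W)=-dd^c\Phi'(K)$. It follows that $\nu:=\omega^{m-k}\wedge\Phi(W)$ satisfies
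\[
\pa_s\nu=dd^c\eta,\qquad \eta=(m-k)f\,\omega^{m-k-1}\wedge\Phi(W)-\omega^{m-k}\wedge\Phi'(K).
\]
For a $(2m-1)$-form $\beta$ with a Laurent expansion in $\rho$, we have
\begin{equation}\label{lp-rules}
\lp\int d\beta=0,\qquad \fp\int_{\rho=\e}\beta=-\lp\int dF\wedge\beta .
\end{equation}
Since $\eta$ has type $(n,n)$, we have $d(d^cF\wedge\eta)=\omega\wedge\eta+dF\wedge d^c\eta$. Therefore $\fp\int_{\rho>\e}dd^c\eta=\lp\int\omega\wedge\eta$. The motion of the set $\{\rho_s>\e\}$ contributes $\e\frac{d}{d\e}\int_{\rho>\e}f\nu$, whose finite part is $\lp\int f\nu$. The sum of the two contributions is \eqref{var}.
\end{proof}

By \eqref{lagrangian}, the first variation of $I$ also has the form $\int_M v\,\calE_I$. Here $v$ is the normal displacement, and the {\it Euler--Lagrange density} $\calE_I$ is a smooth function of a finite jet of $M$. Given a defining function $r$, we represent the displacement $\{r=sv\}$ by the function $v$.

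A small piece of a strictly pseudoconvex hypersurface can be completed to the boundary of a small domain. Hence $\calE_I$ is invariant under local biholomorphisms. By a partition of unity, \eqref{var} computes $\int v\,\calE_I$ for compactly supported variations of any strictly pseudoconvex hypersurface in a manifold with a holomorphic volume form.

\subsection{Hypersurfaces over Ricci-flat manifolds}\label{rigid}
Let $X$ be a complex manifold of dimension at most $n$ with a holomorphic volume form. Let $\varphi$ be a K\"ahler potential on $X$ whose complex Hessian has constant determinant with respect to this form. On $X\times\C^{n-\dim X}\times\C$ consider
\[
M_\varphi=\{r=0\},\qquad r=\Im w-\varphi-|z'|^2 .
\]
With a suitable normalization, $J[r]=1$. The bundle $\ker\pa r$ is $g$-orthogonal to $\pa_w$, and the metric on it is $r^{-1}$ times the product metric of $X\times\C^{n-\dim X}$. The torsion and the transverse curvature of the level sets of $r$ vanish. So the expression of $\theta_a{}^b$ in a Graham--Lee frame \cite[\S4.1]{Mar} gives
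\begin{equation}\label{W-R}
W=\Theta=R\oplus0,
\end{equation}
where $R$ is the curvature form of $X$.

Now replace $\varphi$ by $\varphi+su$, with $u$ a function on $X$. Let $\Delta$ and $\Delta_g$ be the traces of the complex Hessian on $X$ and for $g$. The function $f$ depends only on $r$ and the point of $X$, and
\[
\pa_s\log J=\Delta_gf-(m+1)f=r^2f_{rr}-nrf_r+r\Delta f-(m+1)f .
\]
If $rf\sim\sum v_jr^j$, then $v_0=u$, and the coefficient of $r^{j-1}$ on the right is $\Delta v_{j-1}-j(m+2-j)v_j$. Since $\pa_s\log J=r^{m+1}\pa_s\calO$, we obtain
\begin{equation}\label{recursion}
v_j=a_j\Delta^ju,\qquad a_0=1,\quad a_j=\frac{a_{j-1}}{j(m+2-j)}\quad(1\le j\le m+1),
\end{equation}
and $\pa_s\calO=a_{m+1}\Delta^{m+2}u$ on the boundary.

\begin{prop}\label{hessian}
The density $\calE_I$ vanishes on spherical hypersurfaces. Its linearization $P$ there is formally self-adjoint, is invariant under local biholomorphisms, and annihilates the normal components of holomorphic vector fields. If $T_2$ occurs in $I$, then on $\HH$ we have $Pu=c\,\Delta^{m+2}u$ with $c\ne0$ for all functions $u$ of $z$ alone.
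\end{prop}
\begin{proof}
On a spherical hypersurface we can choose $\rho$ locally with $W=0$, so \eqref{var} vanishes. The operator $P$ is the Hessian of $I$, and its properties follow from this and the invariance of $\calE_I$.

Terms of \eqref{var} which are at least quadratic in $W$ do not contribute to $P$. The only other term arises from $T_2$. By \eqref{lp-rules} we may integrate by parts in it:
\[
-2\lp\int\omega^{m-1}\wedge\tr(K\,iW)=\frac2m\lp\int(\Delta_g^2f-\Delta_gf)\log J[\rho]\ \omega^m .
\]
Here $f=O(\rho^{-1})$, $\Delta_gf-(m+1)f$ is smooth up to the boundary, and $\omega^m$ has a pole of order $m+1$. So this term is a non-zero multiple of $\int_Mv\,\calO\,\vartheta\wedge(d\vartheta)^n$, as for the total $Q'$-curvature \cite{HMM}. It remains to apply the formula for $\pa_s\calO$ with $X=\C^n$.
\end{proof}

\section{Connected sums in $\C^{n+1}$}\label{sums}
\subsection{Patches}
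A {\it patch} is a connected, smoothly bounded, strictly pseudoconvex domain $D\subset\C^m$ which agrees with $\calS$ outside a compact set. We define $I(D)$ and $\bI(D)$ by \eqref{lagrangian}; the integrand has compact support.

Heisenberg translations are affine. Given two patches, we can therefore move their compact parts far apart and insert both into $\calS$, and the values of $\bI$ add. Thus
\[
\mathcal V:=\{\bI(D): D\text{ is a patch}\}
\]
is an additive semigroup.

\begin{lem}\label{cayley}
Every patch $D$ is projectively equivalent to a bounded strictly pseudoconvex domain $\Omega$, and $\bI(\Omega)=\bI(D)$.
\end{lem}
\begin{proof}
Let $C_\Lambda(z,w)=(z,w)/(1-iw/\Lambda)$. For large $\Lambda$, the domains $C_\Lambda(D)$ are bounded and smooth, and they are mutually biholomorphic up to the boundary. They agree with the affine balls $C_\Lambda(\calS)$, for which $\bI=0$, outside the image of a fixed compact set. On this compact set $C_\Lambda\to\mathrm{id}$ as $\Lambda\to\infty$. Hence the constant $\bI(C_\Lambda(D))-\bI(C_\Lambda(\calS))$ converges to $\bI(D)$.
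\end{proof}

To pass from domains to patches, we normalize a boundary point by a global embedding, in the spirit of the exposing maps of \cite{DFW}. We say that $0\in\pa\Omega$ is {\it exposed with constant $c>0$} if $w\ne0$ on $\ol\Omega\setminus\{0\}$ and, near $0$, the set $\ol\Omega$ lies in $\mathcal K=\{\Im w\ge c|z|^2\}$.

\begin{lem}\label{expose}
Let $0\in\pa\Omega$ be exposed with constant $c$. Let $Q$ be a polynomial map and $A$ a positive integer such that either
\begin{itemize}
\item[(a)] the $z$-components of $Q$ have weighted order at least $2$, and the $w$-component has weighted order at least $3$; or
\item[(b)] $A=3$ and $Q=(0,b(z))$, where $b$ is a holomorphic quadratic form which is sufficiently small in terms of $c$.
\end{itemize}
Then there is a holomorphic embedding $G$ of a neighborhood of $\ol\Omega$ such that $G=\mathrm{id}+Q+O(|(z,w)|^A)$ at $0$ and $w\circ G\ne0$ on $\ol\Omega\setminus\{0\}$.
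\end{lem}
\begin{proof}
Take a rational function $h$ whose only pole is $-i$, which equals $1+O(w^A)$ at $0$, and which vanishes at infinity to an order large compared with $\deg Q$. Put $G=\mathrm{id}+h(w/\eta)Q$ for small $\eta>0$. It is holomorphic near $\ol\Omega$.

After conjugation by the dilation $(\sqrt\eta\,z,\eta w)$, which preserves $\mathcal K$, the map $G$ becomes $\mathrm{id}+O(\sqrt\eta)$ in case (a) and $\mathrm{id}+O(|b|)$ in case (b), in the $C^1$-norm on $\mathcal K$. Since $\mathcal K$ is convex, $G$ is an injective immersion on $\mathcal K$. The inequality $c|z|^2\le|w|$ also gives $|w\circ G-w|\le|w|/2$ there.

As $\eta\to0$, the map $G$ tends to the identity uniformly on $\ol\Omega$, and in $C^1$ near each compact subset of $\ol\Omega\setminus\{0\}$. The assertions follow for small $\eta$.
\end{proof}

We will use the inversion $\iota(z,w)=(z/w,-1/w)$. It preserves $\calS$ and exchanges $0$ and $\infty$.

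\begin{prop}\label{approx}
For every bounded strictly pseudoconvex domain $\Omega$, there are a point $x_0\in\pa\Omega$ and patches $D_L$ such that $\bI(D_L)\to\bI(\Omega)$ as $L\to\infty$. For large $L$, the boundary $\pa D_L$ contains a biholomorphic copy of any given compact subset of $\pa\Omega\setminus\{x_0\}$.
\end{prop}
\begin{proof}
Let $x_0\in\ol\Omega$ be farthest from the origin. Choose affine coordinates centered at $x_0$ such that $\Im w>0$ on $\ol\Omega\setminus\{0\}$ and the boundary near $0$ is
\[
\Im w=|z|^2+\Im B(z)+l(z)\Re w+\beta(\Re w)^2+O(|(z,w)|^3).
\]
Here $B$ is holomorphic quadratic, $l$ is real linear, and $|z|^2+\Im B$ is positive definite. Applying $C_\Lambda$ with small $\Lambda>0$ makes $\beta$ as large as we like. Then there is $c>0$ such that the quadratic part, with $B$ replaced by $tB$, is at least $2c(|z|^2+(\Re w)^2)$ for all $t\in[0,1]$. Finitely many applications of Lemma \ref{expose} (b) therefore reduce to the case $B=0$, with $0$ still exposed.

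The boundary is now $\Im w=|z|^2+e(z,\Re w)$, where $e$ has weighted order at least $3$. Replace $e$ by $(1-\chi_{1/L})e$. After dilation by $L$, both hypersurfaces converge to $\HH$ on the region where they differ. So the new domain $\Omega_L$ is strictly pseudoconvex for large $L$, and $\bI(\Omega_L)\to\bI(\Omega)$ by \eqref{lagrangian}. Moreover $w\ne0$ on $\ol\Omega_L\setminus\{0\}$, and $\Omega_L=\calS$ near $0$. Hence $D_L=\iota(\Omega_L)$ is a patch, and $\bI(D_L)=\bI(\Omega_L)$ by Lemma \ref{cayley}.
\end{proof}

\subsection{Reduction of the main theorem}
The next two sections prove the following statement.

\begin{prop}\label{signs}
If $I$ is a non-zero linear combination, then $I$ takes both signs on patches, and $\calE_I\not\equiv0$ on the boundary of some patch.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{fake}]
By the second assertion, the derivatives of $\bI$ along one-parameter families of patches span $\R^{p(m)-1}$. We add families whose derivatives form a basis. The inverse function theorem then shows that $\mathcal V$ contains an open ball $\mathcal B$, say with center $x$.

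By the first assertion, $\mathcal V$ generates the whole space as a convex cone. So $-x=\sum t_iv_i$ with $t_i\ge0$ and $v_i\in\mathcal V$. For any vector $y$ and any sufficiently large integer $j$,
\[
y-\sum\lfloor jt_i\rfloor v_i=jx+O(1)\in j\mathcal B\subset\mathcal V .
\]
Hence $y\in\mathcal V$, and Lemma \ref{cayley} gives the theorem.

For the corollary, take a patch $D$ with $I_{T_2}(D)\ne0$ and add a patch with value $-\bI(D)$. By \eqref{boundary}, the boundary of $D$ is not spherical, and so neither is the boundary of the sum.
\end{proof}

\section{Invariants of degree two}\label{degree-two}
In this section we assume that $T_2$ occurs in $I$. By Proposition \ref{hessian} we have $P\ne0$, so $\calE_I\not\equiv0$ on a small perturbation of $\calS$. It remains to produce both signs.

\subsection{A singular solution}
Displacements of $\HH$ have weight $2$, and the volume form has weight $2m$. Hence $P$ lowers weights by $2m+4$. Let
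\[
a(z)=\Re(z_1^2\ol z_2^{\,2}),\qquad a^*=a(z)/|w|^2 .
\]
Then $Pa=0$ by homogeneity. The inversion acts on displacements by $v\mapsto|w|^2\,v\circ\iota$, so $Pa^*=0$ away from the origin. The function $a^*$ is bounded and homogeneous of weight $0$.

\begin{lem}\label{residue}
There is a constant $c_0\ne0$ such that $\int_\HH a^*Ph=c_0\beta$ whenever $h\in C_c^\infty(\HH)$ satisfies $h=\beta a+O(\|x\|^5)$.
\end{lem}
\begin{proof}
The distribution $Pa^*$ is supported at $0$. By homogeneity, its value on $h$ depends only on the Taylor terms of weight $4$. The same construction applies to every real harmonic polynomial of bidegree $(2,2)$ in place of $a$, and it is $U(n)$-equivariant. These polynomials form an irreducible representation, which occurs once among the polynomials of weight $4$. By Schur's lemma the formula holds for some $c_0$, and $c_0=0$ would imply $Pa^*=0$ on all of $\HH$.

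In that case, test against $u(z)\psi(\Re w/L)$, where $u\in C_c^\infty(\C^n)$ and $\psi$ is a cut-off function, and let $L\to\infty$. Since $\int a^*\,d\Re w=\pi a/|z|^2$, dominated convergence and Proposition \ref{hessian} give $\Delta^{m+2}(a/|z|^2)=0$ on $\C^n$. This contradicts elliptic regularity, because $a/|z|^2$ is not smooth.
\end{proof}

\subsection{One handle}
Fix $\lambda>1$ and put $\ell=2\log\lambda$. Let $U=e^{i\ell H}$, with $H$ real and diagonal, be either the identity or $\mathrm{diag}(i,1,\dots,1)$. Thus $a\circ U=\pm a$. Let $\gamma(z,w)=(\lambda Uz,\lambda^2w)$. As in Burns--Shnider \cite{BS}, the map
\[
\Xi(z,w)=\Bigl(w^{-1/2-iH}z,\ \frac{\ell}{2\pi i}\bigl(w^{2\pi i/\ell}-1\bigr)\Bigr),\qquad0\le\arg w\le\pi,
\]
identifies $(\ol\calS\setminus\{0\})/\langle\gamma\rangle$ with the closure of a bounded domain $\Omega_\pm$. Its boundary is spherical and its Cheng--Yau metric is complex hyperbolic, so $\bI(\Omega_\pm)=0$.

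Let $x_0=(0,1)$. The second component of $\Xi$ vanishes only on the orbit of $x_0$. Near $x_0$ its imaginary part is at least $\frac12\arg w$, and $d\Xi(x_0)=\mathrm{id}$. Hence $\Xi(x_0)=0$ is exposed.

\begin{lem}\label{handle}
There is a smooth displacement $v_\pm$ of $\pa\Omega_\pm\setminus\{0\}$ which equals $a^*$ near $0$ in the Heisenberg chart $(z,w-1)$, and such that the two numbers $\Gamma_\pm=\int v_\pm Pv_\pm$ are non-zero and have opposite signs.
\end{lem}
\begin{proof}
The series
\[
v=\sum_{j\in\mathbb Z}\frac{a(U^jz)}{|\lambda^jw-\lambda^{-j}|^2}
\]
converges with all derivatives away from $0$ and the orbit of $x_0$. It satisfies $v\circ\gamma=\lambda^2v$ and $Pv=0$, so it descends to a solution on $\pa\Omega_\pm\setminus\{0\}$. In the chart at $x_0$ we have $v=a^*+h$, where $h$ is smooth, $Ph=0$, and
\[
h=\beta_\pm a+O(\|x\|^5),\qquad\beta_\pm=\sum_{j\ne0}\frac{(\pm1)^j}{(\lambda^j-\lambda^{-j})^2}.
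\]
Note that $\beta_+>0>\beta_-$. Put $v_\pm=v-\chi_\eta h$. Then $Pv_\pm=-P(\chi_\eta h)$, and $\int hP(\chi_\eta h)=0$ by self-adjointness. Lemma \ref{residue} and scaling give
\[
\Gamma_\pm=-c_0\beta_\pm+\int\chi_\eta h\,P(\chi_\eta h)=-c_0\beta_\pm+O(\eta^4).
\]
It suffices to take $\eta$ small.
\end{proof}

Let $A$ be a large integer. Apply Lemma \ref{expose} (a) to $\Omega_\pm$, where $\mathrm{id}+Q$ is a Taylor polynomial of high order of the local map $\Xi^{-1}-x_0$, and then apply $\iota$. We obtain an unbounded domain $N$ with spherical boundary. Near infinity it is the image of $\calS$ under a biholomorphism
\[
\phi=\mathrm{id}+O(\|x\|^{-A}),
\]
and the same estimate holds for the derivatives of $\phi-\mathrm{id}$ along $\HH$. In the chart $\phi$, the displacement $v_\pm$ equals $a$ near infinity.

Replacing $\phi$ by $\mathrm{id}+\chi_L(\phi-\mathrm{id})$ on the boundary gives a patch $N_L$. In what follows, $C$ denotes exponents which are independent of $A$ and $L$, whereas implied constants may depend on $A$. We call a quantity {\it negligible} if it is $O(L^{C-A})$. The boundary $\pa N_L$ is spherical except on $L\le\|x\|\le2L$, where it differs negligibly from $\HH$. So $\calE_I$ and its derivatives are negligible on $\pa N_L$. Also $I(N_L)$ is negligible, because $\iota^{-1}(N_L)$ is a negligible perturbation of a biholomorphic copy of $\Omega_\pm$.

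\subsection{Many handles}
Put $L'=L^{2m}$. In the region $\|x\|<L'$ we can insert $\mathcal N\asymp(L'/L)^{2m}$ disjoint Heisenberg translates of the part of $N_L$ of gauge size $3L$. Let $D$ be the resulting patch.

We define a displacement $v$ of $\pa D$. Outside the inserted pieces, set $v=\chi_{L'}a$. In the translated coordinates of a piece centered over $z_0$, this function is $a(z+z_0)$. Every monomial of $a(z+z_0)-a(z)$ has degree at most one in $z$ or in $\ol z$. So this difference is the normal component along $\HH$ of a holomorphic polynomial vector field on $\C^m$. Let $\xi$ denote the normal component of the same field along $\pa N$, and continue $v$ into the piece by $\xi+v_\pm$. On $L\le\|x\|\le2L$ the two definitions differ negligibly, and we interpolate between them.

We have $P\xi=0$, and $Pv_\pm$ has fixed compact support. Moreover $\int\xi Pv_\pm$ is negligible. Indeed, both $\int_{\pa N}\xi P(\chi_Lv_\pm)$ and $\int_\HH\xi P(\chi_La)$ vanish by self-adjointness. The integrand of the latter is supported in $L\le\|x\|\le2L$, and there the two integrands agree up to a negligible error. Therefore, up to negligible terms, the second variation of $I$ at $D$ in the direction $v$ is
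\[
\Gamma:=\int_\HH\chi_{L'}a\,P(\chi_{L'}a)+\mathcal N\,\Gamma_\pm=O(L'^4)+\mathcal N\,\Gamma_\pm .
\]
Since $m\ge3$, we have $\mathcal N/L'^4\asymp L^{2m(2m-5)}\to\infty$. So for large $L$ we have $|\Gamma|\ge1$, and $\Gamma$ has the sign of $\Gamma_\pm$.

Choose a compactly supported vector field with normal component $v$ whose derivatives, up to the fixed order needed in \eqref{lagrangian}, are $O(L^C)$. Let $D_s$ be the image of $D$ under its flow. Both $I(D)$ and the first variation are negligible. Taylor's formula therefore gives an exponent $C$ such that, for $|s|\le L^{-C}$, the domain $D_s$ is a patch and
\[
I(D_s)=\tfrac12\Gamma s^2+O(L^C|s|^3)+O(L^{C-A}).
\]
Take $A>3C+2$ and $s=L^{-C-1}$. For large $L$, the number $I(D_s)$ has the sign of $\Gamma_\pm$. This proves Proposition \ref{signs} when $T_2$ occurs in $I$.

\section{Invariants of higher degree}\label{higher}
We now assume that $I=I_{\Phi}+(\text{terms of higher degree})$, where $\Phi\ne0$ has degree $k\ge3$.

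\subsection{The Stenzel metrics}
For $j\ge2$, let $X_j=\{z_1^2+\dots+z_{j+1}^2=1\}\subset\C^{j+1}$ with its residue volume form. Write $\sigma=|z|^2=\cosh\tau$. Stenzel's Ricci-flat metric \cite{St} has the $O(j+1)$-invariant potential $\varphi$ given by
\[
\varphi(0)=0,\qquad\varphi'(\tau)^j=\int_0^\tau\sinh^{j-1}t\,dt .
\]
Its complex Hessian has constant determinant. For some $\kappa>0$ we have
\begin{equation}\label{asymptotic}
\varphi=c\,\sigma^b\bigl(1+O(\sigma^{-\kappa})\bigr),\qquad b=(j-1)/j,
\end{equation}
and this expansion can be differentiated any number of times by $\sigma\pa_\sigma$. So the metric is asymptotically conical, and its curvature $R$ tends to zero at infinity with all covariant derivatives.

\begin{lem}\label{stenzel}
Every wedge product of $j$ entries of $R$ in a unitary frame is integrable on $X_j$, and $\int_{X_j}T_j(R)\ne0$.
\end{lem}
\begin{proof}
Let $Y$ be the projective closure of $X_j$, let $Y_\infty$ be its divisor at infinity, and let $x$ be the hyperplane class. By \eqref{asymptotic}, the metric multiplied by $\sigma^{-b}$ differs from a smooth hermitian metric on $TY(-\log Y_\infty)$ by $O(\sigma^{-\kappa})$, and so do its derivatives along logarithmic vector fields. The form $dd^c\log\sigma$ extends smoothly to $Y$ and represents $2\pi x$. Thus, in logarithmic frames, $R$ differs by $O(\sigma^{-\kappa})$ from a smooth curvature form of $TY(-\log Y_\infty)\otimes\calO_Y(-b)$. This gives the integrability, and shows that the transgression terms at infinity vanish.

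In $K$-theory we have $TY(-\log Y_\infty)=(j+1)\calO_Y(1)-\calO_Y(2)$. So the class $T_l$ of the twisted bundle is
\begin{equation}\label{class}
\bigl((j+1)(1-b)^l-(2-b)^l\bigr)(2\pi x)^l=j^{-l}\bigl((j+1)-(j+1)^l\bigr)(2\pi x)^l .
\end{equation}
For $l=j$ its integral over $Y$ is non-zero.
\end{proof}

We write $\nabla\ol\nabla U$ for the complex Hessian of $U$, regarded as an endomorphism.

\begin{lem}\label{threefold}
Define an endomorphism $E_0$ on $X_3$ by $iR\wedge T_2(R)=E_0\,\mathrm{vol}$. Then $\int\tr(E_0\nabla\ol\nabla U)\,\mathrm{vol}\ne0$ for some $U\in C_c^\infty(X_3)$.
\end{lem}
\begin{proof}
Every orbit meets the curve $(\cos\zeta,\sin\zeta,0,0)$, on which $\tau=2|\Im\zeta|$. This curve is the fixed set of a subgroup $O(2)$, and hence is totally geodesic. Use a unitary frame along it whose first vector is tangent to it. By $O(2)$-invariance and Ricci-flatness,
\[
E_0=\mathrm{diag}(e,-e/2,-e/2),\qquad e=R_{1\ol11\ol1}\,(t_{23}-t_{12}),
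\]
where $t_{ab}$ is the value of $T_2(R)$ on the $(a,b)$-plane.

At infinity, the first vector approaches the logarithmic normal direction, so $\sigma^{2b}t_{12}\to0$. On the other hand $\sigma^{2b}t_{23}$ has a non-zero limit, because $Y_\infty$ is homogeneous and \eqref{class} with $l=2$ has non-zero integral over $Y_\infty$. The metric on the curve is $\varphi''|d\zeta|^2$. Since $\log\varphi''$ is even, analytic and unbounded, its curvature $R_{1\ol11\ol1}$ is non-zero on a dense set. Hence $e\not\equiv0$.

For $U=U(\tau)$, the eigenvalues of $\nabla\ol\nabla U$ are $U''/\varphi''$, $U'/\varphi'$, $U'/\varphi'$. The volume element is a multiple of $\varphi''\varphi'^2d\tau$. If the lemma were false, we would have
\[
\int_0^\infty e\,(\varphi'^2U''-\varphi'\varphi''U')\,d\tau=0\qquad\text{for all }U'\in C_c^\infty(0,\infty).
\]
This says that $e\varphi'^3$ is constant. Since $\varphi'(0)=0$, we would get $e\equiv0$, a contradiction.
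\end{proof}

\subsection{Non-vanishing of the first variation}
Let $X=X_{n_1}\times\dots\times X_{n_q}$ with $n_1+\dots+n_q=k-1$. It has the potential $\varphi=\sum\varphi_i$ and the curvature $R=\bigoplus R_i$. Put $d=m-k+1\ge1$.

\begin{prop}\label{nonzero}
For a suitable choice of $n_1,\dots,n_q$, we have $\calE_I\not\equiv0$ on $M_\varphi$.
\end{prop}
\begin{proof}
Suppose that $\calE_I\equiv0$ on $M_\varphi$. Divide $M_\varphi$ by a lattice of Heisenberg translations in $(z',w)$. Then the variation $\varphi+su$ with $u\in C_c^\infty(X)$ has compact support, and \eqref{var} applies.

By \eqref{W-R}, any product of $k$ entries of $W$ vanishes. So only the term $\Phi'(K)$ contributes, and $\Phi'(K)=\tr(KE)\,\mathrm{vol}_X$ for an endomorphism $E$ of $T^{1,0}X$. Each term of $E$ contains exactly $n_i$ curvature factors from the $i$-th quadric. Hence $E$ is integrable by Lemma \ref{stenzel}, and it tends to zero at infinity with all derivatives.

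The block of $K$ along $X$ is $\nabla\ol\nabla(rf)-\pa_r(rf)\,\mathrm{Id}$. The form $\omega^d\wedge\mathrm{vol}_X$ is a non-zero multiple of $r^{-d-1}dr$ times a volume form independent of $r$. So the logarithmic part picks out the coefficient of $r^d$ in $K$. By \eqref{recursion} we have $(d+1)a_{d+1}=a_d/k$, and this coefficient is $a_d(\nabla\ol\nabla-k^{-1}\mathrm{Id}\,\Delta)\Delta^du$. Therefore
\begin{equation}\label{condition}
\int_X\tr\bigl(E\,(\nabla\ol\nabla U-k^{-1}\Delta U\,\mathrm{Id})\bigr)\,\mathrm{vol}_X=0
\end{equation}
for all $U=\Delta^du$.

Write the left-hand side as $\int Uh\,\mathrm{vol}_X$. Then $\Delta^dh=0$, and each $\Delta^jh$ tends to zero at infinity. Repeated use of the maximum principle gives $h=0$. So \eqref{condition} holds for all $U\in C_c^\infty(X)$. We distinguish two cases.

{\it Case 1: some monomial $T_\mu$ of $\Phi$ has a part $\mu_1\ge3$.} Among such monomials, choose one with the largest number $q$ of parts, and take
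\[
(n_1,\dots,n_q)=(\mu_1-1,\mu_2,\dots,\mu_q).
\]
In \eqref{condition} put $U=\varphi_i\prod_j\psi(\varphi_j/L)$, with a cut-off function $\psi$. As $L\to\infty$, the Hessians stay bounded and converge to the projection $\Pi_i$ onto the $i$-th factor. Hence $\int\tr(E\Pi_i)=(n_i/k)\int\tr E$. Summing over $i$ gives $\int\tr E=0$, and so $\int_X\Phi'(\Pi_1)=0$.

For a monomial $T_\nu$ we have
\[
T_\nu'(\Pi_1)=\sum_j\nu_j\,T_{\nu_j-1}(R_1)\prod_{l\ne j}\bigl(T_{\nu_l}(R_1)+\dots+T_{\nu_l}(R_q)\bigr).
\]
Since $T_1(R_1)=0$, a non-zero term requires $\nu_j\ge3$. It also requires at least $q$ parts, because each quadric must receive a factor. If $T_\nu$ occurs in $\Phi$, our choice of $\mu$ forces $\nu$ to have exactly $q$ parts, and then $\nu=\mu$. So $\int_X\Phi'(\Pi_1)$ is a non-zero multiple of $\prod_i\int T_{n_i}(R_i)$. This contradicts Lemma \ref{stenzel}.

{\it Case 2: $\Phi$ is a multiple of $T_2^{\,l}$ with $l\ge2$.} Take $X=X_3\times(X_2)^{l-2}$. Then $\Phi'(K)$ is a multiple of $\tr(K\,iR)\wedge T_2(R)^{l-1}$. By parity, the first factor must come from $X_3$. So $E$ is $E_0\oplus0$ times a function on $(X_2)^{l-2}$, which is not identically zero by Lemma \ref{stenzel}. In particular $\tr E=0$, and \eqref{condition} contradicts Lemma \ref{threefold}.
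\end{proof}

\subsection{Closing up the hypersurface}
For small $\delta>0$, let
\[
\Omega_\delta=\{\rho_0>0\}\subset X\times\C^d_\zeta,\qquad\rho_0=1-\delta\varphi-|\zeta|^2 .
\]
This is a connected, relatively compact, strictly pseudoconvex domain. The map $(z,\lambda)\mapsto\lambda z$ embeds $X_j\times\{|\lambda-1|<1\}$ in $\C^{j+1}$. Hence every bounded subset of $X_j\times\C$ has a neighborhood which embeds in $\C^{j+1}$. Applying this to one factor at a time, we embed a neighborhood of $\ol\Omega_\delta$ in $\C^m$.

\begin{prop}\label{estimate}
If $\Phi_l$ has degree $l$ with $k\le l\le m$, then
\[
I_{\Phi_l}(\Omega_\delta)=O\bigl(\delta^{l-m}|\log\delta|^q\bigr).
\]
In particular, $I(\Omega_\delta)=o(\delta^{-d})$.
\end{prop}
\begin{proof}
We call a family of functions {\it bounded} if it is bounded in every $C^j$-norm, uniformly in $\delta$ and in the charts defined below.

{\it Charts.} Rescale the ends of the quadrics and use \eqref{asymptotic}. This covers the $i$-th factor, with bounded multiplicity, by holomorphic charts of unit size with the following properties. Each chart has a scale $L_i\ge1$ comparable to $1+\varphi_i$. The function $\psi_i=\varphi_i/L_i$ is bounded and uniformly strictly plurisubharmonic, and $d\psi_i$ is bounded away from zero when $L_i$ is large. The holomorphic volume form is constant in the chart, so that $\det(\pa\ol\pa\psi_i)$ is constant.

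The boundary $\pa\Omega_\delta$ meets $O(|\log\delta|^q)$ product charts, and there is a bounded partition of unity subordinate to them. For a coordinate index $a$ of the $i$-th factor put $\varepsilon_a=\delta L_i$, and for an index of $\zeta$ put $\varepsilon_a=1$. Then $\delta\le\varepsilon_a\le C$. For a function $\rho$, let
\[
G[\rho]=\begin{pmatrix}\rho&\rho_{\ol b}\\ \varepsilon_a^{-1}\rho_a&\varepsilon_a^{-1}\rho_{a\ol b}\end{pmatrix}.
\]
We scale the global volume form by a constant so that
\[
J[\rho_0]=\rho_0+|\zeta|^2+\sum_i\delta L_i|\pa\psi_i|^2,
\]
where the norms are taken for $\pa\ol\pa\psi_i$. Then $J[\rho]=c\det G[\rho]$ in each chart, with $c$ and $c^{-1}$ bounded constants.

At a boundary point, either $|\zeta|$ or some $\delta L_i$ is bounded below. So $J[\rho_0]$ and $|d\rho_0|$ are bounded below near the boundary. Put $t=\rho_0J[\rho_0]^{-1/(m+1)}$. By the formulas for $\rho_0$ and $J[\rho_0]$, both $t$ and $\varepsilon_a^{-1}t_a$ are bounded. Hence $G[t]$ is bounded, and so is $(J[t]-1)/t$.

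{\it The Fefferman defining function.} Complete $t$ to bounded real coordinates $(y,t)$ near the boundary. Let $\calR$ be the ring of families of functions whose Taylor series at $t=0$ is a power series in $t/\delta$ with bounded coefficients. It contains the bounded functions, it is preserved by $\pa_y$ and $t\pa_t$, and $t\calR\subset\delta\calR$.

Suppose that $\rho=t+u$ with $u\in t^2\calR$. The derivative $\pa_a$ is $t_a\pa_t$ plus a bounded combination of the $\pa_y$. Since $\delta\le\varepsilon_a$, it follows that $v_a:=\varepsilon_a^{-1}u_a\in t\calR$. Consequently $\pa_{\ol b}v_a\in t_{\ol b}\,\pa_tv_a+t\calR$. This means that
\begin{equation}\label{factor}
G[\rho]=(1+V)\,G_1,\qquad G_1\in G[t]+t\calR,
\end{equation}
where $1+V$ is the row operation which adds $\pa_tv_a\in\calR$ times row $0$ to row $a$. In particular $J[\rho]\in1+t\calR$. So the iteration \eqref{iteration} preserves the class $t+t^2\calR$, and it produces a Fefferman defining function $\rho$ in this class.

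{\it The connection.} In the frame $(Z,\varepsilon_a^{-1}\pa_a)$, the ambient connection matrix is $\pa G\,G^{-1}+dz^0/z^0$, where $G=G[\rho]$. By \eqref{factor},
\[
\pa G\,G^{-1}=\pa V+(1+V)\,\pa G_1\,G_1^{-1}(1-V).
\]
The second term has coefficients in $\calR$. The first has non-zero entries only in column $0$. Hence the renormalized connection forms $\theta_a{}^b$ in the frame $\varepsilon_a^{-1}\pa_a$ have coefficients in $\calR$. So does $\vartheta$.

On $\{\rho=\e\}$, the function $t/\delta$ expands as a power series in $\e/\delta$ whose coefficients are bounded functions of $y$. The same then holds for the pull-backs of $\theta_a{}^b$ and $\vartheta$, and of their exterior derivatives. For $l\le n$, each chart therefore contributes $O(\delta^{l-m})$ to \eqref{boundary}.

For $l=m$, we compare the renormalized connection with the Levi-Civita connection of $X\times\C^d$. The latter has bounded connection forms in the same frame, and its characteristic forms of degree $m$ vanish since $\dim X<m$. So $I_{\Phi_m}(\Omega_\delta)$ is the boundary integral of the relative Chern--Simons form, to which each chart contributes $O(1)$.
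\end{proof}

\subsection{Completion of the proof}
Choose $X$ as in Proposition \ref{nonzero}. For $u\in C_c^\infty(X)$ and small $s$, define $\Omega_{\delta,s}$ and $M_{\varphi+su}$ by replacing $\varphi$ with $\varphi+su$. By translation invariance, the density $\calE_I$ of $M_{\varphi+su}$ is the product of a density $\calE_s$ on $X$ and the Lebesgue measure in $(z',\Re w)$. Since $\calE_0\not\equiv0$, we can choose $u$ and $s_0>0$ so that $\int_Xu\,\calE_s\ge1$ for $|s|\le s_0$.

In the coordinates $\zeta=(\sqrt\delta\,z',\,1+i\delta w/2)$, the domain $\Omega_{\delta,s}$ is
\[
\Im w-\varphi-su-|z'|^2-\delta|w|^2/4>0 .
\]
Its boundary converges smoothly on compact sets to $M_{\varphi+su}$ as $\delta\to0$. The domain is invariant under $U(d)$. Over the support of $u$, the $U(d)$-orbits have total mass $c\,\delta^{-d}(1+o(1))$, with $c>0$, for the invariant measure which agrees with the Lebesgue measure at $(z',\Re w)=0$. Hence
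\[
\frac d{ds}I(\Omega_{\delta,s})=c\,\delta^{-d}\Bigl(\int_Xu\,\calE_s+o(1)\Bigr)
\]
uniformly for $|s|\le s_0$. Together with Proposition \ref{estimate}, this shows that $I(\Omega_{\delta,\pm s_0})\to\pm\infty$ as $\delta\to0$. It also shows that $\calE_I\not\equiv0$ on $\pa\Omega_\delta$ for small $\delta$. Proposition \ref{approx} transfers both conclusions to patches. This completes the proof of Proposition \ref{signs}, and hence of Theorem \ref{main}.

\section{Inequalities involving local CR invariants}\label{local}
Let $m=2j\ge4$, and let $\Phi$ be a real polynomial of degree $j$ in $T_2,\dots,T_j$. The restriction of $\Phi(W)$ to the contact distribution is the form $\Phi(S)$ built from the Chern--Moser tensor \cite[\S6.2]{Mar}. Let $\theta=\vartheta|_{TM}$. Since $n=2j-1$, the Lefschetz isomorphism gives a unique $(j-1,j-1)$-form $\beta$ on the contact distribution with $d\theta\wedge\beta=\Phi(S)$. The density $\theta\wedge\beta\wedge\Phi(S)$ is a local CR invariant, polynomial in $S$.

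The following proposition shows that its integral cannot be prescribed independently of $\bI$. The argument is modelled on Takeuchi's proof of the nonnegativity of the CR Paneitz operator \cite{T3}.

\begin{prop}\label{hodge}
Every bounded strictly pseudoconvex domain $\Omega\subset\C^{2j}$ satisfies
\[
(-1)^j\Bigl(I_{\Phi^2}(\Omega)-\int_M\theta\wedge\beta\wedge\Phi(S)\Bigr)\ge0 .
\]
\end{prop}
\begin{proof}
Extend $\beta$ to a smooth real $(j-1,j-1)$-form on $\ol\Omega$, and put $\alpha=\Phi(W)+dd^c(\rho\beta)$. The pull-back of $d^c(\rho\beta)$ to $M$ is $-\theta\wedge\beta$. So $\alpha$ vanishes on the contact distribution, and Stokes' theorem identifies the expression in parentheses with $\int_\Omega\alpha\wedge\alpha$. The vanishing also gives $|\alpha|_g^2=O(\rho^{m+1})$. Thus $\alpha$ is a closed $L^2$-form for the complete K\"ahler metric $g$.

Let $\alpha_0$ be its harmonic part, which is real and of type $(j,j)$. The difference $\alpha-\alpha_0$ is an $L^2$-limit of differentials of compactly supported forms, so $\int\alpha\wedge\alpha=\int\alpha_0\wedge\alpha_0$. Since $\omega$ has the bounded primitive $d^cF$, there are no $L^2$-harmonic forms outside the middle degree \cite{DF, Gr}. Hence $\alpha_0$ is primitive, and $\int\alpha_0\wedge\alpha_0=(-1)^j\|\alpha_0\|^2$.
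\end{proof}

\begin{thebibliography}{HMM}
\bibitem[BK]{BK} M. Bauer and E. Kuwert, {\it Existence of minimizing Willmore surfaces of prescribed genus}, Int. Math. Res. Not. (2003), 553--576.
\bibitem[BE]{BE} D. Burns and C. L. Epstein, {\it Characteristic numbers of bounded domains}, Acta Math. 164 (1990), 29--71.
\bibitem[BS]{BS} D. Burns and S. Shnider, {\it Spherical hypersurfaces in complex manifolds}, Invent. Math. 33 (1976), 223--246.
\bibitem[CG]{CG} J. S. Case and A. R. Gover, {\it The $P'$-operator, the $Q'$-curvature, and the CR tractor calculus}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020), 565--618.
\bibitem[CT]{CT} J. S. Case and Y. Takeuchi, {\it $\mathcal I'$-curvatures in higher dimensions and the Hirachi conjecture}, arXiv:2003.08201.
\bibitem[ChY]{ChY} S.-Y. Cheng and S.-T. Yau, {\it On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980), 507--544.
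\bibitem[DFW]{DFW} K. Diederich, J. E. Forn\ae ss and E. F. Wold, {\it Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type}, J. Geom. Anal. 24 (2014), 2124--2134.
\bibitem[DF]{DF} H. Donnelly and C. Fefferman, {\it $L^2$-cohomology and index theorem for the Bergman metric}, Ann. of Math. 118 (1983), 593--618.
\bibitem[F]{F} C. Fefferman, {\it Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. 103 (1976), 395--416.
\bibitem[Gr]{Gr} M. Gromov, {\it K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. 33 (1991), 263--292.
\bibitem[GV]{GV} M. J. Gursky and J. A. Viaclovsky, {\it Critical metrics on connected sums of Einstein four-manifolds}, Adv. Math. 292 (2016), 210--315.
\bibitem[HMM]{HMM} K. Hirachi, T. Marugame and Y. Matsumoto, {\it Variation of total $Q$-prime curvature on CR manifolds}, Adv. Math. 306 (2017), 1333--1376.
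\bibitem[Mar]{Mar} T. Marugame, {\it Renormalized characteristic forms of the Cheng--Yau metric and global CR invariants}, arXiv:1912.10684.
\bibitem[Mat]{Mat} S. Matsumoto, {\it Secondary characteristic classes in CR geometry}, arXiv:2608.01859.
\bibitem[St]{St} M. B. Stenzel, {\it Ricci-flat metrics on the complexification of a compact rank one symmetric space}, Manuscripta Math. 80 (1993), 151--163.
\bibitem[T1]{T1} Y. Takeuchi, {\it Formulae of some global CR invariants for Sasakian $\eta$-Einstein manifolds}, arXiv:2003.10779.
\bibitem[T2]{T2} Y. Takeuchi, {\it Generalizations of the $Q$-prime curvature via renormalized characteristic forms}, arXiv:2210.05855.
\bibitem[T3]{T3} Y. Takeuchi, {\it Nonnegativity of the CR Paneitz operator for embeddable CR manifolds}, Duke Math. J. 169 (2020), 3417--3438.
\end{thebibliography}

\end{document}
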